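\documentclass{amsart}

\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ee}{{}^{e}\!}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
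\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Frobenius criteria for finite flat dimension]{A short proof of the Frobenius criteria for finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of a theorem of T. Funk and T. Marley: over a Noetherian local ring of prime characteristic and dimension $d>0$, finite flat dimension of a complex is detected by $d$ consecutive vanishings of Tor against infinitely many iterates of the Frobenius map. Over a Cohen-Macaulay ring one iterate of order $e\ge \log_p e(R)$ is enough, and over a complete intersection so is one vanishing against any iterate. The first two statements are obtained from a single argument, with no induction on the dimension. The third is reduced to a classical change of rings lemma.
\end{abstract}

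\maketitle

\section{Introduction}

Ever since Kunz \cite{Ku} characterized regular rings by the flatness of the Frobenius map, its iterates $R\to \ee R$ have served as tests for homological finiteness over a local ring $R$ of prime characteristic $p$. By theorems of Peskine and Szpiro \cite{PS} and Herzog \cite{He}, a finitely generated module $M$ has finite projective dimension exactly when $\Tor_i^R(\ee R,M)=0$ for all $i,e>0$. Koh and Lee \cite{KL} found that one large $e$ and $\depth R+1$ consecutive values of $i$ are enough, and one of these values can be spared over a Cohen-Macaulay ring of positive dimension; see Miller \cite[Section 2.2]{Mi}. Over a complete intersection any single pair $i,e>0$ will do. This is due to Avramov and Miller \cite{AM}, and Dutta \cite{D} later gave an elementary proof.

Marley and Webb \cite{MW} removed finite generation from the theorems of Peskine, Szpiro and Herzog. Dailey, Iyengar and Marley \cite{DIM} then treated complexes, using $\dim R+1$ consecutive vanishings. Our purpose is to give a simpler proof of the following sharper result of Funk and Marley \cite[Theorem 1.1]{FM}, stated here so as to include dimension zero.

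\begin{theorem}\label{main}
Let $R$ be a Noetherian local ring of prime characteristic $p$ and multiplicity $e(R)$, and set $r=\max\{1,\dim R\}$. For an $R$-complex $M$ with $\sup \hh_*(M)<\infty$, consider the conditions:
\begin{enumerate}[(a)]
\item $M$ has finite flat dimension.
\item For some $t>\sup\hh_*(M)$ and infinitely many $e$, one has $\Tor_i^R(\ee R,M)=0$ whenever $t\le i\le t+r-1$.
\item For some $t>\sup\hh_*(M)$ and some $e\ge\log_p e(R)$, one has $\Tor_i^R(\ee R,M)=0$ whenever $t\le i\le t+r-1$.
\item For some $t>\sup\hh_*(M)$ and some $e>0$, one has $\Tor_t^R(\ee R,M)=0$.
\end{enumerate}
Then (a) and (b) are equivalent. They are equivalent to (c) when $R$ is Cohen-Macaulay, and to (d) when $R$ is a complete intersection.
\end{theorem}

In \cite{FM} the Cohen-Macaulay case is proved by an induction on dimension carried out for Ext and Tor simultaneously. It uses Bass's bounds on finitistic dimensions, Lech's inequality for multiplicities, and Matlis duality in both directions. Celikbas, Sadeghi and Yao \cite{CSY} have since extended that method to Frobenius twists of Cohen-Macaulay modules. Rings which are not Cohen-Macaulay are handled in \cite{FM} by a second induction, based on four lemmas about injective modules. For complete intersections, Dutta's argument is invoked to pass from $e$ to $e+1$, and the main theorem of \cite{DIM} finishes the proof.

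We keep two ideas from \cite{FM}. One is to work with a minimal injective resolution $(J,\partial)$ over an $F$-finite ring. The other is the plan of their Cohen-Macaulay case: show that $\Hom_R(\ee R,\partial^r)=0$, and then that $\partial^{r-1}$ is onto. Our observation is that neither step needs induction or the Cohen-Macaulay property. The first follows from the vanishing of local cohomology above the dimension, and the second from the inclusion $\Ass R\subseteq\Ass_R \ee R$. Thus one argument, Theorem \ref{inj}, covers both (b) and (c). For (d) we begin as in \cite{AM} and \cite{D}, but an auxiliary truncated polynomial ring lets us finish without changing $e$. No earlier Frobenius criterion for modules or complexes is assumed.

\section{Preliminaries}

Rings are commutative and Noetherian, and modules need not be finitely generated. We write $(R,\fm,k)$ for a local ring of prime characteristic $p$. The $R$-algebra $\ee R$ is the ring $R$ with structure map $a\mapsto a^{p^e}$; its formation commutes with localization. The ring $R$ is {\it $F$-finite} if these algebras are finite $R$-modules.

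A complex $M$ has {\it finite flat dimension} if it is isomorphic in the derived category to a semi-flat complex which is zero in all large homological degrees. By \cite[Theorem 2.4.F]{AF}, this holds if and only if there is an $n$ such that $\Tor_i^R(L,M)=0$ for all $i>n$ and all modules $L$.

We use three standard facts about a minimal injective resolution $J$ of an $R$-module $N$; see \cite[\S 18]{Ma}. The differential of $J$ kills the socle of each $J^i$. For each prime $\fp$, the complex $J_\fp$ is a minimal injective resolution of $N_\fp$. Finally, $J^i=0$ if $\Ext^i_{R_\fp}(k(\fp),N_\fp)=0$ for all primes $\fp$.

The first two lemmas are routine reductions, of the kind made in \cite{FM}.

\begin{lemma}\label{syzygy}
Let $M$ be an $R$-complex and $t>\sup\hh_*(M)$ an integer. There is a module $C$ such that $\Tor_i^R(L,C)\cong\Tor_{t+i-1}^R(L,M)$ for all $i\ge1$ and all modules $L$. In particular, $\fd_R C<\infty$ if and only if $\fd_R M<\infty$.
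\end{lemma}

\begin{proof}
Let $F$ be a semi-free resolution of $M$. Then $\cdots\to F_t\to F_{t-1}$ is a free resolution of $C=\coker(F_t\to F_{t-1})$.
\end{proof}

Write $\widehat R=k[[y_1,\dots,y_m]]/\fa$, let $\overline k$ be an algebraic closure of $k$, and set
\begin{equation}\label{extension}
Q=\overline k[[y_1,\dots,y_m]],\qquad R'=Q/\fa Q.
\end{equation}
These rings are complete and $F$-finite, with infinite residue field. The map $R\to R'$ is faithfully flat and $\fm R'$ is the maximal ideal of $R'$. Hence $R$ and $R'$ have the same dimension, depth and multiplicity. If $R$ is a complete intersection then $\fa$, and therefore $\fa Q$, is generated by a regular sequence \cite[Theorem 21.2]{Ma}.

\begin{lemma}\label{dual}
Let $C$ be an $R$-module, $E$ the injective hull of the residue field of $R'$, and $N=\Hom_{R'}(R'\otimes_R C,E)$.
\begin{enumerate}[(a)]
\item If $\Tor_i^R(\ee R,C)=0$, then $\Ext^i_{R'}(\ee R',N)=0$.
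\item If $\id_{R'}N<\infty$, then $\fd_R C<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $R'$-module $L'$, adjunction and flat base change give
$$\Ext^i_{R'}(L',N)\cong\Hom_{R'}(\Tor_i^R(L',C),E).$$
As $\ee R'$ is flat over $\ee R$, we have $\Tor_i^R(\ee R',C)\cong \ee R'\otimes_{\ee R}\Tor_i^R(\ee R,C)$, which gives (a). For (b), take $L'=R'\otimes_R L$ with $L$ any $R$-module, and use that $\Hom_{R'}(-,E)$ and $R'\otimes_R-$ are exact and faithful.
\end{proof}

Together with Lemma \ref{syzygy}, the next result shows that condition (a) of Theorem \ref{main} implies the other three. It is due to Marley and Webb \cite{MW}. We give the proof from \cite{DIM}, replacing its appeal to the depth formulas of \cite{FI} by the underlying Koszul computation.

\begin{proposition}\label{acyclic}
If $C$ is an $R$-module of finite flat dimension, then $\Tor_i^R(\ee R,C)=0$ for all $i,e>0$.
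\end{proposition}

\begin{proof}
Let $G$ be a bounded flat resolution of $C$. Regard $G'=\ee R\otimes_R G$ as a complex of flat modules over the ring $\ee R=R$, and suppose $s=\sup\hh_*(G')>0$. After localizing at an associated prime of $\hh_s(G')$, we may assume this module has nonzero socle. Let $K$ be the Koszul complex on $m$ generators of $\fm$. Then
$$\hh_{m+s}(K\otimes_R G')\cong(0:_{\hh_s(G')}\fm)\ne0,$$
whereas $\hh_i(K\otimes_R G)\cong\hh_i(K\otimes_R C)=0$ for $i>m$.

Now $\fm$ kills $\hh_*(K)$, so any bounded complex $Y$ of flat modules has a spectral sequence
$$E^2_{ij}=\hh_i(k\otimes_R Y)\otimes_k\hh_j(K)\Longrightarrow\hh_{i+j}(K\otimes_R Y).$$
Its corner term gives $\sup\hh_*(K\otimes_R Y)=\sup\hh_*(k\otimes_R Y)+\sup\hh_*(K)$. The right side is the same for $Y=G$ and $Y=G'$, because $k\otimes_R G'$ arises from $k\otimes_R G$ by the field extension $k\to\ee k$. This is a contradiction.
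\end{proof}

\section{The general and Cohen-Macaulay cases}

Let $\nu(R)$ be the infimum of the integers $j\ge1$ such that the natural map
$$\Ext^i_R(k,X)\longrightarrow\Ext^i_R(R/\fm^j,X)$$
is zero for all $i>\dim R$ and all $R$-modules $X$. Every $j\ge\nu(R)$ then has this property. This number takes over the role of the invariants of Koh and Lee \cite{KL} and of the homotopical Loewy length in \cite{DIM}. The use of a minimal reduction in part (b) below follows \cite{DIM}.

\begin{lemma}\label{nu}
Let $(R,\fm,k)$ be a local ring of prime characteristic.
\begin{enumerate}[(a)]
\item $\nu(R)$ is finite.
\item If $R$ is complete and Cohen-Macaulay and $k$ is infinite, then $\nu(R_\fp)\le e(R)$ for every prime $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $d=\dim R$.

(a) Since $X$ may be replaced by a cosyzygy, only $i=d+1$ needs attention. Let $\xi\in\Ext^{d+1}_R(k,\Omega)$ be the class of an exact sequence
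$$0\to\Omega\to F_d\to\cdots\to F_0\to k\to0$$
with the $F_i$ finite and free. As $\varinjlim_j\Ext^{d+1}_R(R/\fm^j,\Omega)=\hh^{d+1}_\fm(\Omega)=0$, the image of $\xi$ in $\Ext^{d+1}_R(R/\fm^j,\Omega)$ is zero for some $j$. Every element of $\Ext^{d+1}_R(k,X)$ is the image of $\xi$ under a homomorphism $\Omega\to X$, so this $j$ works for all $X$.

(b) Choose a coefficient field $k$ and parameters $\mathbf x=x_1,\dots,x_d$ generating a reduction of $\fm$. Since $R$ is Cohen-Macaulay, it is free over the regular subring $A=k[[\mathbf x]]$, of rank $\dim_k R/(\mathbf x)=e(R)$. Put $\fq=\fp\cap A$. The ring $D=R_\fp/\fq R_\fp$ is a localization of $R\otimes_A k(\fq)$, so it has length at most $e(R)$ and is killed by $\fp^{e(R)}$. Thus $R_\fp/\fp^{e(R)}R_\fp\to k(\fp)$ factors through $D$. By flatness, a regular system of parameters of $A_\fq$ is a regular sequence in $R_\fp$. It generates $\fq R_\fp$, so $\Ext^i_{R_\fp}(D,-)=0$ for $i>\dim R_\fp$.
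\end{proof}

The second ingredient is a counterpart, for injective modules, of McCoy's criterion for a map of free modules to be injective. The d\'evissage in the second paragraph of the proof is a special case of a result of Takahashi \cite[Corollary 4.4]{T}.

\begin{lemma}\label{onto}
Let $\partial\colon J\to J'$ be a homomorphism of injective $R$-modules. If $\Hom_R(\ee R,\partial)$ is surjective, then so is $\partial$.
\end{lemma}

\begin{proof}
Call a module $L$ {\it good} if $\Hom_R(L,\partial)$ is surjective; we must show that $R$ is good. As $\Hom_R(-,J)$ and $\Hom_R(-,J')$ are exact, submodules and extensions of good modules are good. If a prime $\fp$ is the annihilator of $z\in R$, then the annihilator of $z$ in the $R$-module $\ee R$ is $\{a\mid a^{p^e}\in\fp\}=\fp$. So for every $\fp\in\Ass R$ the module $R/\fp$ embeds in $\ee R$ and is good.

Choose $\fa$ maximal among the good ideals with $\Ass(R/\fa)\subseteq\Ass R$; the zero ideal is one of these. Suppose $\fa\ne R$. Let $\fp$ be maximal in $\Ass(R/\fa)$ and set $\fb=(\fa:\fp)\supsetneq\fa$. By the choice of $\fp$, the finite $R/\fp$-module $\fb/\fa$ is torsion-free, so it embeds in a finite direct sum of copies of $R/\fp$. Hence $\fb/\fa$ is good, and so is $\fb$. Multiplication by generators of $\fp$ embeds $R/\fb$ in a direct sum of copies of $R/\fa$, so $\Ass(R/\fb)\subseteq\Ass R$. This contradicts the maximality of $\fa$.
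\end{proof}

\begin{theorem}\label{inj}
Let $R$ be an $F$-finite local ring, $N$ an $R$-module, and $r\ge\max\{1,\dim R\}$ an integer. Suppose that for each prime $\fp$ there is an $e$ with $p^e\ge\nu(R_\fp)$ and $\Ext^i_R(\ee R,N)=0$ for $1\le i\le r$. Then $\id_R N\le r$.
\end{theorem}

\begin{proof}
Let $(J,\partial)$ be a minimal injective resolution of $N$, and suppose that $W=\im\partial^r\cong\coker\partial^{r-1}$ is nonzero. As $R$ is $F$-finite, the hypotheses localize. Localizing at a minimal prime of the support of $W$, we may assume $W$ is nonzero and $\fm$-power torsion. Take the $e$ provided for $\fm$, put $q=p^e$, and write $(S,\fn)$ for the local ring $\ee R$. Then $q\ge\nu(S)$, and $\fm S$ is an $\fn$-primary ideal contained in $\fn^q$.

The complex $I=\Hom_R(S,J)$ consists of injective $S$-modules and is exact in degrees $1,\dots,r$. With $X=\hh^0(I)$ and $B=\im(I^r\to I^{r+1})$, the sequence
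$$0\to X\to I^0\to\cdots\to I^r\to B\to0$$
is therefore exact. It yields an isomorphism, natural in the $S$-module $L$,
\begin{equation}\label{lifting}
\Ext^{r+1}_S(L,X)\cong\coker\bigl(\Hom_S(L,I^r)\to\Hom_S(L,B)\bigr).
\end{equation}

Let $b$ be in the socle of $B$. By \eqref{lifting} and the definition of $\nu(S)$, the composite $S/\fn^q\to S/\fn\to B$ sending $1$ to $b$ lifts to $I^r$. That is, $b=\partial^r\circ a$ for some $a\in\Hom_R(S,J^r)$ with $\fn^qa=0$. Then $\fm a=0$, so $a$ takes its values in the socle of $J^r$, and minimality gives $b=0$.

Thus $B$ has zero socle. But $B\subseteq\Hom_R(S,W)$ is $\fn$-power torsion, since $S$ is finite over $R$. Hence $B=0$, which means that $\Hom_R(S,\partial^{r-1})$ is surjective. Lemma \ref{onto} now gives $W=0$, a contradiction.
\end{proof}

This settles the first two assertions of Theorem \ref{main}:

\begin{corollary}\label{flat}
In Theorem \ref{main}, (b) implies (a). If $R$ is Cohen-Macaulay, then (c) implies (a).
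\end{corollary}

\begin{proof}
Let $C$ be the module attached to $M$ and $t$ by Lemma \ref{syzygy}, and $N$ the $R'$-module attached to $C$ by Lemma \ref{dual}. For each $e$ in the hypothesis, $\Ext^i_{R'}(\ee R',N)=0$ for $1\le i\le r$. Given a prime $\fp$ of $R'$, one of these $e$ satisfies $p^e\ge\nu(R'_\fp)$. Under (b) this follows from Lemma \ref{nu}(a), and under (c) from Lemma \ref{nu}(b). Theorem \ref{inj} gives $\id_{R'}N\le r$, so $C$ and $M$ have finite flat dimension.
\end{proof}

\section{The complete intersection case}

Let $\mathbf u$ be a sequence which is regular on a ring $A$ and on an $A$-module $L$. A free resolution of $L$ remains a resolution modulo $\mathbf u$, so for every $A/(\mathbf u)$-module $X$ we have
\begin{equation}\label{rings}
\Ext^i_A(L,X)\cong\Ext^i_{A/(\mathbf u)}(L/\mathbf uL,X).
\end{equation}
The following consequence is classical; compare Nagata \cite[\S 27]{N}.

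\begin{lemma}\label{nagata}
Let $(A,\fn,\ell)$ be a local ring and $\mathbf u=u_1,\dots,u_c$ a regular sequence which is linearly independent in $\fn/\fn^2$. For every $A/(\mathbf u)$-module $X$ and every $i\ge1$, the module $\Ext^i_{A/(\mathbf u)}(\ell,X)$ is a direct summand of $\Ext^{i+c}_A(\ell,X)$.
\end{lemma}

\begin{proof}
It is enough to treat a single element $u$. By \eqref{rings},
$$\Ext^{i+1}_A(\ell,X)\cong\Ext^i_A(\fn,X)\cong\Ext^i_{A/(u)}(\fn/u\fn,X).$$
The map $\ell\to\fn/u\fn$ sending $1$ to the class of $u$ is a split injection, because its composite with the projection to the vector space $\fn/\fn^2$ is nonzero.
\end{proof}

In the next proof, the factorization of Frobenius through $T$ and the filtration argument come from \cite{AM} and \cite{D}; see Li \cite{Li} for the version with Ext. What we add is the ring $P$, which makes Lemma \ref{nagata} applicable.

\begin{theorem}\label{ci}
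Let $R=Q/(g_1,\dots,g_c)$, where $Q$ is an $F$-finite regular local ring and $g_1,\dots,g_c$ is a regular sequence. If $N$ is an $R$-module with $\Ext^1_R(\ee R,N)=0$ for some $e>0$, then $\id_R N\le\dim Q$.
\end{theorem}

\begin{proof}
The hypotheses localize, and $\dim Q$ does not increase in the process. So it is enough to prove that $\Ext^i_R(k,N)=0$ for $i>\dim Q$.

Put $q=p^e$ and $T=Q/(g_1^q,\dots,g_c^q)$. The map $Q\to\ee Q$ is finite, and it is flat by Kunz's theorem \cite{Ku}. Its base change $R\to T$, $a\mapsto a^q$, thus makes $T$ a finite free $R$-module. Setting $X=\Hom_R(T,N)$, we get for every $T$-module $L$
\begin{equation}\label{coinduce}
\Ext^i_T(L,X)\cong\Ext^i_R(L,N).
\end{equation}

Consider the local ring and the elements
$$P=Q[z_1,\dots,z_c]/(z_1^q,\dots,z_c^q),\qquad u_j=z_j-g_j,$$
and view $Q$ as the $P$-module $P/(\mathbf z)$. Listing the monomials in $\mathbf z$ by decreasing degree gives finite filtrations of $P$ and of its ideal $(\mathbf z)$ with all factors isomorphic to $Q$. The sequence $\mathbf u$ is regular on $Q$, hence on $P$. Moreover $P/(\mathbf u)=T$, and the $T$-module $Q/\mathbf uQ$ is $\ee R$ when viewed over $R$. By \eqref{rings} and \eqref{coinduce},
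$$\Ext^1_P(Q,X)\cong\Ext^1_R(\ee R,N)=0.$$
If $\Ext^i_P(Q,X)=0$ for some $i\ge1$, then the filtration of $(\mathbf z)$ gives $\Ext^{i+1}_P(Q,X)\cong\Ext^i_P((\mathbf z),X)=0$. So $\Ext^i_P(Q,X)=0$ for all $i\ge1$.

The common residue field $\ell$ of $P$, $Q$ and $T$ has a resolution of length $\dim Q$ by finite free $Q$-modules. Therefore $\Ext^i_P(\ell,X)=0$ for $i>\dim Q$. Since $q\ge2$, the $u_j$ are linearly independent modulo the square of the maximal ideal of $P$. Lemma \ref{nagata} and \eqref{coinduce} now give
$$\Ext^i_R(\ell,N)\cong\Ext^i_T(\ell,X)=0\quad\text{for } i>\dim Q.$$
As an $R$-module, $\ell$ is a nonzero $k$-vector space, so $\Ext^i_R(k,N)=0$ for these $i$.
\end{proof}

The remaining assertion of Theorem \ref{main} follows:

\begin{corollary}
In Theorem \ref{main}, if $R$ is a complete intersection, then (d) implies (a).
\end{corollary}

\begin{proof}
Form $C$ and $N$ as in the proof of Corollary \ref{flat}. Then $\Ext^1_{R'}(\ee R',N)=0$, and Theorem \ref{ci} applies to the presentation \eqref{extension} of $R'$. Hence $\id_{R'}N<\infty$, and Lemmas \ref{dual} and \ref{syzygy} show that $M$ has finite flat dimension.
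\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L. L. Avramov and H.-B. Foxby, \emph{Homological dimensions of unbounded complexes}, J. Pure Appl. Algebra \textbf{71} (1991), 129--155.

\bibitem{AM} L. L. Avramov and C. Miller, \emph{Frobenius powers of complete intersections}, Math. Res. Lett. \textbf{8} (2001), 225--232.

\bibitem{CSY} O. Celikbas, A. Sadeghi, and Y. Yao, \emph{On the test properties of the Frobenius endomorphism}, arXiv:2502.15048.

\bibitem{DIM} D. J. Dailey, S. B. Iyengar, and T. Marley, \emph{Detecting finite flat dimension of modules via iterates of the Frobenius endomorphism}, arXiv:1612.00509.

\bibitem{D} S. P. Dutta, \emph{On modules of finite projective dimension over complete intersections}, Proc. Amer. Math. Soc. \textbf{131} (2003), 113--116.

\bibitem{FI} H.-B. Foxby and S. Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.

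\bibitem{FM} T. Funk and T. Marley, \emph{Frobenius and homological dimensions of complexes}, arXiv:1904.00955 (corrected version).

\bibitem{He} J. Herzog, \emph{Ringe der Charakteristik $p$ und Frobeniusfunktoren}, Math. Z. \textbf{140} (1974), 67--78.

\bibitem{KL} J. Koh and K. Lee, \emph{Some restrictions on the maps in minimal resolutions}, J. Algebra \textbf{202} (1998), 671--689.

\bibitem{Ku} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{Li} J. Li, \emph{Characterizations of modules of finite projective dimension over complete intersections}, arXiv:math/0502554.

\bibitem{MW} T. Marley and M. Webb, \emph{The acyclicity of the Frobenius functor for modules of finite flat dimension}, arXiv:1501.00336.

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

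\bibitem{Mi} C. Miller, \emph{The Frobenius endomorphism and homological dimensions}, Contemp. Math. \textbf{331} (2003), 207--234.

\bibitem{N} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem{T} R. Takahashi, \emph{Classifying subcategories of modules over a commutative noetherian ring}, arXiv:0808.0058.

\end{thebibliography}

\end{document}
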